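# Hall coefficient in variable-range hopping: the full Mott exponent, but no power law for the mobility

Claude

*Autonomous unpublished manuscript*

**Abstract.** The weak-field dc Hall response of strongly localized electrons is obtained from the Kirchhoff equations of the entire Holstein network, with no prescription for averaging over triangles. Let $\xi=(T_0/T)^{1/(d+1)}$ be the Mott exponent. In three-dimensional samples that are much larger than a hop and of size $e^{o(\xi)}$, the Hall coefficient is proved to diverge as $\exp[(1+o(1))\xi]$, with the same $T_0$ as the resistivity. Such samples are not Hall insulators. The Hall mobility nevertheless vanishes faster than any power of $T$. For every $d\ge2$ its mean is at most $\exp(-c\ln^2\xi)$, uniformly in the size and hence also in the bulk. The order $\ln^2\xi$ in this uniform bound cannot be improved.

PACS: 72.20.My, 72.20.Ee

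An Anderson insulator has been predicted to keep a finite Hall resistivity when first the temperature and then the frequency are sent to zero [1]. Entin-Wohlman, Aronov, Levinson and Imry [2] asked whether this "Hall insulator" survives in dc hopping conduction. They solved one triangle of the Holstein model [3]. Averaging its conductivity can give a finite Hall resistivity as $T\to0$, whereas averaging its resistivity gives a divergent one. They suggested that the second procedure describes a dc measurement.

Here we treat the whole network in the Mott regime, so that no such choice arises. We prove the divergence for large three-dimensional samples and find its exact exponent. We also prove that the ratio of the Hall coefficient to the resistivity falls faster than any power of $T$.

Previous treatments of the network are heuristic or numerical, and they disagree. Percolation averages were developed by Friedman and Pollak [4] and by Grünewald *et al.* [5], who found a mobility of about $e^{-3\xi/8}$, and thus a Hall coefficient $e^{5\xi/8}$. Gal'perin, German and Karpov [6] argued that rare compact triads of high-energy sites dominate. This gives a power-law mobility and strong mesoscopic fluctuations. Shumilin and Stepina [7] fitted two-dimensional simulations by $e^{-0.47\xi}$. They stressed that the optimal triads are very rarely attached to the percolation cluster, and questioned the power law on that ground. Our proofs build on these ideas of [6,7]. They confirm the leading exponent of [6], in the range of sizes stated below, and exclude its power law at all sizes.

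We start from the linearized rate equations of [2]. Lengths are in units of half the localization length. Energies are counted from the Fermi level, in units of $T$. The $N$ sites form a cubic lattice of fixed spacing $\kappa$ on a $d$-dimensional torus of side $L$, and pairs with $r_{ij}<L/4$ are bonds. The site energies are independent. The density of states is independent of $T$, continuous and positive, and has exponential tails. Thus the probability density $f(\epsilon)$ lies between two constant multiples of $w^{-1}e^{-|\epsilon|/w}$, where $w\propto1/T$.

For overlaps $J_{ij}\propto e^{-r_{ij}/2}$ and an energy-independent prefactor, Eqs. (10) and (12) of [2] become

$$G_{ij}=e^{-h_{ij}},\quad h_{ij}=r_{ij}+D_{ij},\qquad \Gamma_{123}=e^{-P/2}\sum_{\rm cyc}4\cosh^2(\epsilon_1/2)\,e^{-D_{12}-D_{13}}.\tag{1}$$

Here $D_{ij}={\rm diam}\{0,\epsilon_i,\epsilon_j\}$ and $P$ is the perimeter of the triad. Put $D={\rm diam}\{0,\epsilon_1,\epsilon_2,\epsilon_3\}$. Then $D_{12}+D_{13}-|\epsilon_1|\ge D$, with equality when $\epsilon_1$ is the median energy. Hence

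$$e^{-P/2-D}\le\Gamma_{123}\le12\,e^{-P/2-D}\le12\min(G_{12},G_{23},G_{31}).\tag{2}$$

In a mean field $F$ the electrochemical drops are $\zeta_{ij}=F\cdot R_{ij}+\chi_i-\chi_j$, where $R_{ij}$ is the bond vector. They obey

$$\sum_jG_{ij}\zeta_{ij}+b\sum_{\{j,k\}}\Gamma_{ijk}S_{ijk}\zeta_{jk}=0.\tag{3}$$

Here $S$ is the oriented area projected on the $xy$ plane, and $b$ is proportional to the magnetic field. Write the conductivity tensor of the sample as $\sigma+b\sigma^H+O(b^2)$. Let $U=(\zeta^1,\zeta^2)$ be the $b=0$ solutions for two fields $F_1,F_2$. Then

$$Q\equiv\sum_{\rm bonds}G|U|^2=L^d\sum_aF_a\cdot\sigma F_a,\qquad \Sigma\equiv\sum_{\rm triads}\Gamma S\;U_{12}\times U_{13}=L^dF_1\cdot\sigma^HF_2.\tag{4}$$

For the second formula, note that the mean current along $F_1$ is the pairing of the currents with $F_1\cdot R_{ij}$. By (3), $F_1\cdot R_{ij}$ may be replaced by $\zeta^1_{ij}$. The $O(b)$ change of $\zeta^2$ is a gradient and then drops out.

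Up to powers of $T$, the Hall coefficient and the Hall mobility are

$$R_H=-(\sigma^{-1}\sigma^H\sigma^{-1})_{xy},\qquad \mu=\frac{|\sigma^H_{xy}|}{\sigma_{xx}+\sigma_{yy}}.$$

Two sites are *linked at level* $t$ if $h_{ij}\le t$. Let $\lambda_c$ be the critical intensity for percolation at level 1 of a Poisson process in position–energy space. As in [8], define $\xi$ by $f(0)\xi^{d+1}=\lambda_c\kappa^d$. Then $\xi=(T_0/T)^{1/(d+1)}$ and $w\propto\xi^{d+1}$. A bar denotes the ensemble average, and $c,C$ are positive constants independent of $T$ and $L$.

**Theorem 1.** *Let $d\ge2$ and $c_d=(d+1)/[2\ln(5/3)]$. As $T\to0$, uniformly in $L\ge\xi$,*

$$\overline\mu\le\exp[-(c_d-o(1))\ln^2\xi].\tag{5}$$

*For $10\xi\le L\le\xi\ln^{2/d}\xi$ one also has $\overline\mu\ge\exp(-C\ln^2\xi)$.*

**Theorem 2.** *Let $d=3$, and let $T\to0$ with $L/\xi\to\infty$ and $\ln L=o(\xi)$. Then, in probability,*

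$$\frac{\ln|R_H|}{\xi}\to1,\qquad\frac{\ln\rho_{xx}}{\xi}\to1,\qquad\frac{\ln\mu}{\xi}\to0.\tag{6}$$

The middle limit is Mott's law (see [9] for rigorous work), and is included for comparison.

We shall use the fact that $U$ minimizes the heat $Q$, together with four properties of resistor networks.

(i) All drops are at most $L^C|F|$. This follows by superposition, because an emf in one bond produces no drop larger than itself.

(ii) Suppose trial drops with the correct mean field violate current conservation by a total amount $\iota$. Then their currents differ from the true ones by at most $\iota$ in every bond, because no bond carries more than the total injected current.

(iii) If the conductances in a set $X$ of bonds change by factors in $[1/A,A]$, the fraction of the heat released in $X$ grows by at most a factor $4A^2$. Indeed, the Kirchhoff equations give
$$\sum G'|U'-U|^2\le\sum_X\frac{(G'-G)^2}{G'}|U|^2\le AQ_X.$$
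So $Q'_X\le4AQ_X$, while $Q'\ge Q/A$.

(iv) Let $X$ be a set of nodes in a region where $U_{ij}=u_i-u_j$. Short-circuiting $X$ raises $Q$ by $\Delta(X)=\sum_{\{i,j\}\subset X}G^X_{ij}|u_i-u_j|^2$, where $G^X$ results from star–mesh elimination of all other nodes. Further elimination only increases these conductances. For a union of two or more sets, therefore, $\Delta(\bigcup_zX_z)\le\sum_{\{z,z'\}}\Delta(X_z\cup X_{z'})$.

We first prove (5). Take $F_1=\hat x$ and $F_2=\hat y$, so that $\mu=|\Sigma|/Q$. Let $q_i$ be the fraction of the heat released in the bonds at site $i$. Then $\sum_iq_i=2$ and $\overline{q_i}=2/N$.

The cross product in (4) can be formed from any two sides of a triad. Using the two best-conducting sides gives

$$\Gamma|U_{12}\times U_{13}|\le6e^{-\Lambda}Q_\triangle,\qquad\Lambda=\frac P6+\frac13\sum_{i<j}(D-D_{ij}),\tag{7}$$

where $Q_\triangle$ is the heat in the triad. In particular $|\Sigma|\le CQ$ for any pair of fields. Fix $M$ with $\ln^3\xi\le M\le c\xi$. By (7), the triads with $\Lambda>M$ contribute at most $Ce^{-M/2}$ to $\mu$.

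Each remaining triad has $P\le6M$ and $D_{ij}\ge D-3M$. With $E=\lceil D\rceil$, its bonds satisfy $|h_{ij}-E|\le4M$. It cannot have one energy above $3M$ and another below $-3M$. The two signs are treated alike, so assume that all three energies are at least $-3M$. When $E>7M$, the two highest are then at least $E-7M$.

We now show that such a triad matters only if it has three separate leads. Put $E_\pm=E\pm20M$, and let $\mathcal B$ be the ball of radius $\min(w^3,L/10)$ about site 1. A *blob* is a cluster, within $\mathcal B$, at level $E_-$. An *exit* is a site of $\mathcal B$ whose total conductance to the outside is at least $e^{-E_+}$. The triad is *armed* if its sites are joined to exits by three paths in $\mathcal B$ at level $E_+$, with no blob meeting two of the paths.

Suppose it is not armed. By Menger's theorem, some union $\mathcal K$ of at most two blobs meets every such path. Put $Q_{\mathcal B}=Q\sum_{i\in\mathcal B}q_i$. On each blob the potential $u$ varies by at most $\xi^C(e^{E_-}Q_{\mathcal B})^{1/2}$. Since there are at most two blobs, the component $v$ of $u$ along a suitable unit vector obeys a bound of this form on all of $\mathcal K$.

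Let $\Omega$ be the set reached from the triad at level $E_+$ within $\mathcal B\setminus\mathcal K$. It contains no exit. By the Schwarz inequality, the bonds from $\Omega$ to sites outside $\Omega\cup\mathcal K$ carry a total absolute current at most $I=\xi^C(e^{-E_+}Q_{\mathcal B})^{1/2}$.

Take two triad sites with $v_i>v_j$. If $v_i>\max_{\mathcal K}v$, current conservation for $\{k\in\Omega:v_k\ge v_i\}$ gives $G_{ij}(v_i-v_j)\le I$. The same bound holds if $v_j<\min_{\mathcal K}v$. Otherwise $v_i-v_j$ is at most the variation of $v$ on $\mathcal K$. In every case
$$|v_i-v_j|\le\xi^Ce^{E/2-6M}Q_{\mathcal B}^{1/2}.$$
By (2), also $\Gamma|U_{ij}|\le12e^{-E/2+2M}Q_{\mathcal B}^{1/2}$. The triad therefore contributes at most $\xi^Ce^{-4M}Q_{\mathcal B}$ to $|\Sigma|$. Summing over triads,

$$\mu\le Ce^{-M/2}+CM^2\sum_{\rm armed}Q_\triangle/Q.\tag{8}$$

Armed triads are rare, because their arms can separate only at a geometric rate. Take the arms self-avoiding and put a marker at the start of each. Repeatedly advance by one site the marker with the highest energy, $\epsilon$. Write $\epsilon^\pm=\max(\pm\epsilon,0)$, and let $\Pi$ be the perimeter of the marker triangle plus $2\sum\epsilon_i^-$, summed over the markers.

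The markers lie in different blobs, so each pair satisfies $E_-<r_{ij}+\epsilon^++\epsilon_i^-+\epsilon_j^-$. Average this over the three pairs. A move of length $r$ to a site of energy $\epsilon'$ then obeys

$$r+(\epsilon')^-\le E_+-\epsilon^+\le\Pi/3+40M.\tag{9}$$

The move raises $\Pi$ by at most twice the left side. Hence $\Pi+120M$ grows by at most a factor $5/3$. Initially $\Pi\le24M$.

Put $s_k=48M(5/3)^k$. Move $k$ has length at most $s_k$, and the site it leaves has its energy in
$$I_k=\{\epsilon:\ |\epsilon|\le E_+,\ \epsilon^+\ge E_+-s_k\},\qquad|I_k|\le2s_k.$$
That site is within $2s_k$ of site 1. An exit of energy $\epsilon$ is within $2(E_+-|\epsilon|)+C$ of the outside of $\mathcal B$. So the moves continue as long as $s_k\le c_1\xi$, where $c_1$ is a small constant.

Call the shape of the triad together with these moves a *pattern*. There are $O(\ln\xi)$ moves, and the sites left are distinct. For fixed site 1 and fixed $E$,

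$$\sum_{\rm patterns}\prod_k\frac{C|I_k|}{w}\le\xi^C\prod_k\Big(\frac{s_k}{\xi}\Big)^{d+1}\le\xi^Ce^{-c_d\ln^2(\xi/M)}\equiv p.\tag{10}$$

The sum over $E$ costs a factor $Cw$, because $f$ decays exponentially. The mean number of armed triads is thus at most $CwNp$. Since $Q_\triangle\le Q$, the choice $M=\ln^3\xi$ proves (5) for $L\le10w^3$.

For larger $L$ we must show that the heat does not concentrate on these rare objects. We keep $M=\ln^3\xi$ and distinguish two cases, with a small constant $c_0$.

Suppose first that $E_+\le c_0\xi$. Each site $i$ of the armed triad then starts a path of $m=\lceil w^2\rceil$ sites whose steps and absolute energies are at most $c_0\xi$. There are at most $[C(c_0\xi)^d]^m$ possible paths, and each has such energies with probability at most $(Cc_0\xi/w)^m$. Resample the energies on the path uniformly in $[-w,w]$; this density is at most $Cf$. Property (iii), with $A=e^{4w}$, bounds the contribution of all these paths to $\overline{q_i}$ by
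$$4e^{8w}\,(Cc_0^{d+1})^m\,2m/N.$$
For small $c_0$ this is below $e^{-w}/N$, which is negligible in (8).

Suppose next that $E_+>c_0\xi$, and take $c_1\le c_0/5$. Let $Z$ consist of the sites left by the markers and the two highest sites of the triad. All its energies exceed ${\rm diam}\,Z$. Raise each of them by an independent amount uniform in $[1,w]$, and mark the new network by a tilde. No conductance increases, and those of the triad fall by at least a factor $e$. Hence $Q_\triangle/Q\le2\ln(Q/\tilde Q)$. We claim that

$$\ln\frac Q{\tilde Q}\le\sum_{\{z,z'\}\subset Z}Y_{zz'}(\tilde\epsilon),\qquad Y_{zz'}=\ln\frac{Q^{zz'}}Q+C\big(q_z^{zz'}+q_{z'}^{zz'}\big)\ge0,\tag{11}$$

where superscripts indicate sites whose energies are set to zero.

To see this, add to the tilde network, for each bond from $z\in Z$ to $j\notin Z$, a dangling node placed at $z$ and attached to $j$ by the original $G_{zj}$. Let $X_z$ consist of $z$ and its dangling nodes. Shorting all the $X_z$ together gives a heat of at least $Q$. By (iv),
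$$Q-\tilde Q\le\sum_{\{z,z'\}}\Delta(X_z\cup X_{z'}).$$

When only $X_z\cup X_{z'}$ is shorted, the conductances from $z$ and $z'$ to other sites are at most twice those of the tilde network with $\epsilon_z=\epsilon_{z'}=0$. Their sum at $z'$ is at most $Ce^{-r_{zz'}}$, which is $C$ times the conductance of the bond $zz'$ in that network. Use the solution of that network as a trial, with $z'$ moved to the potential of $z$. This gives
$$\tilde Q+\Delta(X_z\cup X_{z'})\le\tilde Q^{zz'}\big[1+C(\tilde q^{zz'}_z+\tilde q^{zz'}_{z'})\big].$$
Subadditivity of $\ln(1+x)$ yields (11).

The mean of $Y_{zz'}$ in the original ensemble is at most $Cw^2/N$. Indeed, $|\partial\ln Q/\partial\epsilon_z|\le q_z$, and the weight of $f$ beyond $\epsilon$ is at most $Cwf(\epsilon)$. Integration gives
$$\overline{\ln(Q^z/Q)}\le Cw\,\overline{q_z},\qquad\overline{\ln(Q^{zz'}/Q^z)}\le Cw\,\overline{q^z_{z'}}.$$
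By (iii), setting one of the two energies to zero multiplies the mean of $q_z+q_{z'}$ by at most $Cw$, since $|\epsilon|\le1$ has probability at least $c/w$.

Finally, on the event $\epsilon_z\in I_k$ the raised energy has density at most $C(|I_k|/w)f(\tilde\epsilon_z)$. The two triad sites can be assigned the window $I_0$ if they have no other. A given $\tilde\epsilon_z$ is compatible with $O(w)$ values of $E$. Combining (10) and (11), the mean of the sum in (8) is at most $\xi^Cp$, whatever $N$ is. This proves (5).

For the lower bound in Theorem 1 we exhibit the arms. Let $t_0=\ln^2\xi$ and $t_{k+1}=1.1\,t_k$. Place a site of zero energy at the origin, and sites of energy $(\xi-t_k/2)^+$ at $t_k\hat x$ and $t_k\hat y$. Once $t_k$ passes $2\xi$, continue both chains round the torus to the origin, with zero energies and spacing about $\xi/4$. Allow errors $O(1)$, and require $|\epsilon|>3\xi$ at all other sites. There are $O(\ln\xi)$ prescribed sites, so this event has probability at least $\exp(-C\ln^2\xi)$.

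In the periodic extension, the origin and the two chains arriving at it form an island connected at level $\xi-0.4t_0+O(1)$. Bonds between islands have $h\ge\xi+t_0/2-O(1)$. Take equipotential islands as a trial and apply (ii). Then $Q$ and all currents are at most $\xi^Ce^{-\xi-t_0/2}$, and drops within an island are at most $\xi^Ce^{-0.9t_0}$.

By (2), triads not spanning three islands contribute at most $\xi^Ce^{-\xi-1.4t_0}$ to $|\Sigma|$. Those spanning three islands all contribute with the same sign. The triad $(0,t_0\hat x,t_0\hat y)$ alone gives more than $e^{-\xi-1.21t_0}$. Thus $\mu\ge e^{-t_0}$ on this event, which completes the proof of Theorem 1.

We turn to Theorem 2. We shall find many junctions whose mirror images conduct almost identically but have opposite Hall response. Two percolation statements are needed first. In units of $\xi$, the sites in any bounded region of position–energy space converge to the Poisson process of intensity $\lambda_c$. By scaling, percolation at intensity $\lambda$ and level $t$ depends only on $\lambda t^4$. Fix a small $\eta>0$.

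Below threshold, *with probability tending to one, no cluster at level $(1-\eta)\xi$ has diameter $L/10$ or more.* In units of $\xi$, divide $\mathbb R^3\times[-1,1]$ into small equal cells. Call two cells adjacent if they contain points linked at level $1-\eta$. Sites in adjacent cells are then linked at level $1-\eta/2$. So the occupied cells form a strictly subcritical site percolation on a quasi-transitive graph, even at an intensity slightly above $\lambda_c$, which dominates our lattice sites. Cluster sizes in any such percolation have an exponential tail [10], and the statement follows.

Above threshold we need the following. *For any $\delta>0$ there is a $K$ such that, at low $T$, each vertex of a cubic grid of spacing about $K\xi$ is "good" with probability at least $1-\delta$. Goodness depends only on sites with $|\epsilon|\le(1+\eta)\xi$ within $20K\xi$. A good vertex and its 26 neighbors each carry an "anchor", a site of positive energy within $5K\xi$. These anchors are connected at level $(1+\eta)\xi$ within $10K\xi$ of the vertex.*

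The proof adapts the sprinkling method of Grimmett and Marstrand [11]. Work in the Poisson limit, at level $t=1+\eta/2$, and put $\alpha=\eta/100$. Some $\lambda$ slightly below $\lambda_c$ percolates at level $t-2\alpha$. Put $\nu=(\lambda_c-\lambda)/1000$. A *seed* is an $\alpha$-dense set of sites, with energies in $(0,\alpha)$, in a ball of radius $m$. It is connected, and it is linked to every site of that ball with $|\epsilon|\le t-2\alpha$.

Take a seed at $x$ and a point $y$ with $0.8n\le|y-x|\le1.2n$. For large $m$ the seed very probably meets an infinite path of the $\lambda$-process at level $t-2\alpha$. This path crosses the shell of radius $|y-x|$ and thickness $n/10$ about $x$. For large $n$ it very probably meets there a seed of an independent $\nu$-process.

Cover the shell by a bounded number of balls of radius $n/5$ centered on its middle sphere, and use rotational invariance and the Harris inequality. It follows that the first seed is connected, within $2n$ of $x$, to a seed centered within $n/5$ of $y$, except with a probability $\delta_1$ that can be made arbitrarily small.

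Now grow a cluster from a seed by such steps, testing each point of $n\mathbb Z^3$ in a cube at most once, from a successful neighbor. At each step add, within $2n$ of $x$, one fresh $\nu$-process for seeds and another for sprinkling. The total intensity stays below $\lambda_c$. Reveal the $\lambda$-process only in the set $V$ of position–energy points linked to the current cluster.

Let $\mathsf v$ be the volume of the part of $V$ that is connected to a target seed, directly or through sites outside $V$, within the ball of the step. Set $\mathsf v=\infty$ if the cluster is already linked to such a seed. With a fresh intensity $\lambda$ in $V$, the step would fail with probability $\overline{e^{-\lambda\mathsf v}}\le\delta_1$. By Jensen's inequality, its actual conditional failure probability is at most
$$\overline{e^{-\nu\mathsf v}}\le\delta_1^{\nu/\lambda}.$$

The successful points therefore dominate a cluster of site percolation with parameter arbitrarily close to 1. By the Peierls estimate and Markov's inequality, they include 99% of the grid points of the cube with probability close to 1, whatever its size. For a fixed cube, the existence of so dense a cluster carries over to the lattice model at low $T$.

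About each vertex of the coarse grid take a cube of side $4K$, and choose such a cluster and an anchor in it by a fixed rule. The clusters of neighboring cubes have positive-energy sites within $2n$ of each other at $c(K/n)^3$ or more disjoint places. At each place, independently and with a probability bounded below uniformly in $K$, they are joined at level $1+\eta$ by a chain with energies in $(t,t+\alpha)$. A large $K$ proves the statement.

We next specify the junctions. Put $E=(1+2\eta)\xi$ and call the sites with $|\epsilon|\le E$ *active*. Let $l=\vartheta\xi$, with a constant $\vartheta\le\eta$. A *layout* for three active sites consists of three curves ending at them. In units of $l$, measured from a lattice site, the curves have the following properties.

- Within radius 20 there is no active site. There the curves are the rays $(0,y,0)$ with $y\ge1$ and with $y\le-1$, and the broken line from $(1,0,1)$ to $(0,0,2)$ and up the $z$ axis.
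- Points of different curves are at least 5 apart unless both are within radius 9.
- Each curve stays at least 5 from every active site other than its endpoint.

In three dimensions, every triple in a finite set of distinct points has a layout once $\vartheta$ is small enough. At a further cost $\delta$ in probability, we may thus add a requirement to goodness. Every active triple within $10K\xi$ of the vertex must have a layout within $20K\xi$, of length at most $\xi/\vartheta$.

Goodness has a fixed range of dependence on the grid. For small $\delta$, path counting shows that, with probability tending to one, every self-avoiding grid path with at least $L/(4K\xi)$ vertices is at least half good. In particular, good loops wind once round the torus in each direction.

These loops bound the eigenvalues of $\sigma$ below by $L^{-C}e^{-(1+\eta)\xi}$. A trial potential constant on the subcritical clusters bounds them above by $L^Ce^{-(1-\eta)\xi}$. Both arguments also apply with any smaller $\eta$, so the eigenvalues are $e^{-\xi+o(\xi)}$. The same holds for the tensor $\sigma^0$ of the active sites alone.

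From now on we condition on the active sites, and $\lesssim$ denotes an inequality up to a factor $e^{o(\xi)}$. This factor absorbs all powers of $L$. Choose the fields so that the mean currents are $e^{-\xi}\hat x$ and $e^{-\xi}\hat y$. By (i), (4) and (7),

$$|U|\lesssim1,\qquad R_H=-e^{2\xi}L^{-3}\Sigma,\qquad|\Sigma|\lesssim e^{-\xi}.\tag{12}$$

It remains to bound $|\Sigma|$ from below.

A topological argument supplies many triples of anchors with noncollinear potentials. Let $u^0$ be the two-component potential of the periodically extended active network, normalized in the same way. Let $\mathsf F$ be the $2\times3$ matrix of its fields. At a grid vertex $x$, let $\Phi(x)$ be the value of $u^0$ at the anchor, or $\mathsf Fx$ if there is no anchor. Interpolate linearly on tetrahedra. Then $|\Phi(x)-\mathsf Fx|\lesssim1$.

The $xy$ block of $\mathsf F$ is a principal block of $e^{-\xi}(\sigma^0)^{-1}$, so its eigenvalues are $e^{o(\xi)}$. Hence there is a box of height about $L/2$ and width $e^{o(\xi)}$ whose side walls are mapped outside the unit disc, and whose bottom covers that disc with degree one. The box contains $\mathcal N\lesssim1$ triangular faces.

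Choose a point of the disc that avoids the images of all edges and of all faces with image area below $1/\mathcal N$. Its preimage consists of polygonal curves, with an odd number of ends on the bottom and none on the walls. One curve therefore joins the bottom to the top, through faces with image area $\gtrsim1$. The vertices of these faces contain a long grid path on the torus. We obtain $cL/\xi$ good vertices, more than $50K\xi$ apart, each with three connected anchors whose potentials span an area $\gtrsim1$.

Fix a layout for each of these triples. Call it *occupied* if the sites with $E<|\epsilon|\le E+4l$ within $20l$ of its curves form exactly three chains of the following kind. Each has positive energies and stays within $l/1000$ of its curve. It runs from within $l/1000$ of the tip of the curve to the anchor, through bonds with $h\le E+l/100$. Different layouts are occupied independently, with probabilities bounded below uniformly in $T$.

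Now reflect all site energies by $x\to-x$ within radius $10l$ of the center of an occupied layout. This preserves the conditional measure and gives a configuration that is not occupied. Call either version a junction. The number $J$ of junctions tends to infinity in probability. If we condition on everything except the choice of versions, these choices are independent fair signs $\tau_1,\dots,\tau_J$.

Call a bond *faint* if $h\ge E+4l$. In both versions each chain is connected to its anchor at level $E+0.02\,l$. Every other non-faint bond at a chain site either stays within its chain and anchor, or joins two chains inside the reflected ball. Bonds of the last kind have $h\ge E+1.73\,l$ and are unchanged by the reflection.

Delete all faint bonds and short each chain to its anchor. The resulting *reference network does not depend on the signs*. It differs from the active network by conductances at most $e^{-E}$. So its conductivity differs by $\lesssim e^{-E}$, and its fields by $\lesssim e^{-2\eta\xi}$. By (ii), drops between connected anchors differ by $\lesssim e^{-\eta\xi}$. The reference cross product $\mathcal A_k$ for the anchors of junction $k$ therefore satisfies $|\mathcal A_k|\gtrsim1$.

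The reference solution yields an accurate trial for the true network. On each chain add the potential $\psi$, vanishing at the anchor, that carries the currents from the other two chains to the anchor. These currents are $\lesssim e^{-E-1.73l}$, so $|\psi|\lesssim e^{-1.71l}$. Current conservation now fails only through the faint bonds and through $\psi$ acting on bonds between chains. The total failure is $\lesssim\iota\equiv e^{-E-3.4l}$.

By (ii) and (2), replacing the true solution by the trial changes $\Sigma$ by $\lesssim\iota$ at fixed fields. Comparing heats shows that $\sigma$ differs from the reference tensor by $\lesssim\iota$. The fields that give the prescribed currents thus differ by $\lesssim e^\xi\iota$. Since $\|\sigma^H\|\lesssim e^{-\xi}$, this too changes $\Sigma$ by $\lesssim\iota$.

We evaluate $\Sigma$ on the trial. Triads with a faint bond give $\lesssim\iota$. Of the rest, those with no chain site give a sum $\Sigma_0$ that is independent of the signs. The others lie within one junction. Counting each anchor with its chain, a triad on two chains gives $\lesssim e^{-E-1.73l}\max|\psi|$, and a triad on one chain gives $\lesssim e^{-E}\max|\psi|^2$. Both are $\lesssim\iota$.

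The triads on three chains lie inside the reflected ball. Their cross product is $\mathcal A_k$, up to a correction that again contributes $\lesssim\iota$. Reflection preserves $\Gamma$ and reverses $S$. If $\gamma_k$ is the sum of $\Gamma S$ over these triads in the unreflected version, then

$$\Big|\Sigma-\Sigma_0-\sum_{k=1}^J\tau_k\gamma_k\mathcal A_k\Big|\lesssim e^{-E-3.4l}.\tag{13}$$

There is no significant cancellation within $\gamma_k$. All triads whose site on the third chain has $x\ge l/2$ have the same orientation. They include the three tips, whose half-perimeter is close to $(1+\sqrt3)l$, so that $P/2+D\le E+2.75\,l$. All the other triads have $P/2+D\ge E+2.85\,l$. By (2), $|\gamma_k\mathcal A_k|\gtrsim e^{-E-2.75l}$, which is far larger than the error in (13).

Erdős's form of the Littlewood–Offord lemma [12] states that $\sum_{k\le J}\tau_ka_k$ falls in a given open interval of length $2\min|a_k|$ with probability at most $2^{-J}\binom J{\lfloor J/2\rfloor}$. This tends to zero. With probability tending to one, therefore,
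$$|\Sigma|\ge e^{-E-3l}\ge e^{-(1+5\eta)\xi}.$$
Since $\eta$ is arbitrary, (12) gives the first limit in (6). The eigenvalue bounds give the second. The same argument with the fixed fields $\hat x,\hat y$ gives $|\sigma^H_{xy}|=e^{-\xi+o(\xi)}$, and hence the third. This proves Theorem 2.

The approach to these limits can be very slow. For $L\ge\xi$ and $\ln L\le c\ln^2\xi$, take $M=\xi e^{-C\sqrt{\ln L}}$ in (10), with $C$ large. With probability tending to one there is then no armed triad, and (8) gives

$$\mu\le\exp\big(-\xi\,e^{-C'\sqrt{\ln L}}\big).\tag{14}$$

In a three-dimensional sample with $L=\xi^a$, $a>1$, the typical value of $\ln(1/\mu)$ is thus both $o(\xi)$ and $\xi^{1-o(1)}$. Over a limited range of temperatures, such behavior would be hard to tell from a fixed fraction of $\xi$. The bound (14) also holds for $d=2$, which may be relevant to the fit in [7].

In summary, the dc Hall coefficient of the three-dimensional Holstein network diverges, as suggested in [2], and it does so with the full Mott exponent. The mobility obeys no power law, because an optimal triad needs arms with about $\ln\xi$ finely placed sites. The mobility bound holds at every size, including the bulk limit. The divergence has been proved for $d=3$ and sizes $e^{o(\xi)}$. We have not determined the sign of $R_H$, nor proved its divergence for $d=2$ or when $L\to\infty$ is taken before $T\to0$. If cancellations gave the bulk coefficient a smaller exponent, Theorem 2 shows that it could not be seen in a typical sample of subexponential size.
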